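\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{A short proof of the derived McKay correspondence for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper returns to the derived McKay correspondence for finite abelian groups, due to Kawamata \cite[Theorem~3]{K3}. His proof joins the quotient stack to a minimal model by divisorial extractions, a minimal model program and flops. It applies to each step one of five semi-orthogonal decompositions, which rest on \cite{K0}, \cite{K1} and \cite{K2}, and then decomposes the centers of the steps in turn. We give a short proof which uses none of this.

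First we prove one wall crossing lemma for quotients of an affine space, by means of line bundles and two Koszul complexes (Lemma~\ref{wall}). Then we choose a single affine space whose coordinate subspaces have among their quotients both $[\C^n/G]$ and prescribed minimal models of all the toric strata of $\C^n/G$. The theorem follows by moving the parameter of the quotient along a line segment, with an induction on the number of coordinates.

The precise statements are as follows. Notation is explained in \S 2.

\begin{Thm}\label{abelian}
Let $G \subset GL(n,\C)$ be a finite abelian group, which we take to be diagonal, and put $X=\C^n/G$. For each toric closed subvariety $Z \subset X$, choose any $\Q$-factorial terminal relative minimal model $Y_Z \to Z$, and put $Y=Y_X$. Then there are toric closed subvarieties $Z_1,\dots,Z_m \ne X$, where $m \ge 0$ and repetitions are allowed, and a semi-orthogonal decomposition
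\[
D([\C^n/G]) \cong \langle D(\tilde Y_{Z_1}),\dots,D(\tilde Y_{Z_m}),D(\tilde Y)\rangle .
\]
If $G \subset SL(n,\C)$, then $m=0$.
\end{Thm}

In the arXiv version of \cite{K3} the first $m$ components are described as the stacks associated to the $Z_i$. In his later account \cite[\S 9]{K4}, Kawamata states the theorem with the stacks associated to some minimal models of the $Z_i$. Theorem~\ref{abelian} is the latter statement, except that we may prescribe the minimal models. The two formulations agree when the $Z_i$ are terminal. In general the first is false if read literally, because the stack associated to $Z_i$ itself, with or without a toric boundary, has the form excluded below.

\begin{Prop}\label{example}
Let $G=\mu_3\times\mu_3$ act on $\C^2\times\C^2$ by scalars on each factor. The square $Y$ of the minimal resolution of $\C^2/\mu_3$ is a relative minimal model of $\C^4/G$. There is no semi-orthogonal decomposition of $D([\C^4/G])$ in which one component is equivalent to $D(Y)$ and each of the others is equivalent to some $D([\C^d/H])$ with $H \subset GL(d,\C)$ finite abelian.
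\end{Prop}

This proposition only serves to justify the formulation. The further theorems of \cite{K3}, on $GL(2,\C)$ and on flops, are neither used nor reproved here.

The closest earlier work is the approach to toric varieties by variation of GIT quotients. Lemma~\ref{wall} is a form of \cite[Theorem~5.2.1]{BFK} of Ballard, Favero and Katzarkov, where it is deduced from a general theory of windows (see also Halpern-Leistner \cite{HL}). The idea of a window of line bundles goes back to Kawamata \cite{K0}, Van den Bergh \cite{VdB}, Herbst--Hori--Page \cite{HHP} and Segal \cite{Segal}. The recursion in Theorem~\ref{decomposition} is that of \cite[\S 5.2]{BFK} and Kite--Segal \cite[\S 3]{KS}, and our test for an empty quotient is also in \cite{KS}. Adding redundant vectors to a fan is a standard device \cite[Chapter~14]{CLS}.

Our contribution is the choice of vectors in \S 4. It makes the recursion stop exactly at the required minimal models, so that no birational reduction remains to be done. We also index the components of a wall crossing by cosets, which avoids generic stabilizers and boundary divisors. No theorem on windows or on derived equivalences is quoted.

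\section{Preliminaries}

We work over $\C$, and all functors are $\C$-linear. We write $D(\mathcal X)=D^b(\operatorname{coh}(\mathcal X))$ and $\Hom^*(A,B)=\bigoplus_k\Hom(A,B[k])$. A set of objects \emph{generates} the smallest strictly full triangulated subcategory containing it. A \emph{semi-orthogonal decomposition} $\langle\mathcal T_1,\dots,\mathcal T_m\rangle$ consists of full triangulated subcategories which together generate, and such that $\Hom^*(\mathcal T_i,\mathcal T_j)=0$ for $i>j$. By the five lemma, an exact functor which is bijective on $\Hom^*$ between generators is fully faithful. Its essential image is then generated by the images of the generators.

A \emph{minimal model} of a normal variety $X$ will mean a projective birational morphism $Y\to X$ such that $Y$ is $\Q$-factorial and terminal and $K_Y$ is nef over $X$. A \emph{toric closed subvariety} is the closure of a torus orbit.

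We recall some toric geometry from \cite{CLS} and \cite{BCS}. Let $N$ be a lattice with dual $M$, let $\sigma\subset N_\R$ be a simplicial cone of full dimension, and let $X$ be its affine toric variety. Consider a simplicial fan $\Sigma$ with support $\sigma$, with one nonzero lattice vector $v_i$ $(i\in I')$ marked on each ray. Embed $M$ in $\Z^{I'}$ by $u\mapsto(u(v_i))$. The \emph{stack of} $\Sigma$ is
\[
[U_\Sigma/\Gamma'],\qquad \Gamma'=\Hom(\Z^{I'}/M,\C^*),
\]
where $U_\Sigma$ is the set of $z\in\C^{I'}$ such that the $v_i$ with $z_i=0$ lie in a common cone of $\Sigma$. We call $\Sigma$ \emph{projective} if its toric variety $Y$ is projective over $X$. This means that there is a strictly convex function on $\Sigma$, that is, a convex function whose maximal domains of linearity are the maximal cones.

Suppose that the $v_i$ are primitive. Then the stack of $\Sigma$ is the smooth Deligne--Mumford stack $\tilde Y$ associated to $Y$. Let $h$ be the function which is linear on each cone and has $h(v_i)=1$. Then $K_Y$ is nef over $X$ if and only if $h$ is concave, and $Y$ is terminal if and only if $h>1$ at all other nonzero lattice points of $\sigma$. In particular, a toric minimal model satisfies
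\begin{equation}\label{h}
h \text{ is concave,\quad and\quad} h(v)\ge 1 \text{ for all } 0\ne v\in\sigma\cap N.
\end{equation}

We include a proof of a well known fact (cf.\ \cite{Reid}).

\begin{Lem}\label{toric}
$X$ has a minimal model, and every minimal model of $X$ is toric.
\end{Lem}

\begin{proof}
Let $P$ be the convex hull of $(\sigma\cap N)\setminus\{0\}$. Its unbounded facets lie in the boundary of $\sigma$, so the cones over its bounded faces form a fan with support $\sigma$. The function $h$ which is linear on these cones and equal to $1$ on the bounded faces is strictly concave, and $h\ge1$ on $P$. Make star subdivisions successively at all the lattice points with $h=1$. The resulting fan is simplicial and projective \cite[\S 11.1]{CLS}, and by the criteria above it defines a minimal model $Y'$.

Let $Y$ be any minimal model. By the negativity lemma, two minimal models are isomorphic in codimension $1$ over $X$ \cite[\S 3.8]{KM}. Take an ample divisor $L$ on $Y$. Its strict transform on $Y'$ is linearly equivalent to an invariant divisor $L'$. The torus acts on $\bigoplus_k H^0(Y',kL')\cong\bigoplus_k H^0(Y,kL)$, hence on its Proj, which is $Y$, compatibly with the morphism to $X$. Thus $Y$ is toric.
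\end{proof}

\section{Decomposition theorem for toric quotients}

Let $(a_i)_{i\in I}$ be a finite family generating an abelian group $\Lambda$. Grade $S=\C[x_i \mid i\in I]$ by $\deg x_i=a_i$, so that $\Gamma=\Hom(\Lambda,\C^*)$ acts on $\C^I$. For $\theta\in\Lambda_\R=\Lambda\otimes\R$ put
\[
U_I(\theta)=\{z\in\C^I \mid \theta\in\Cone(a_i \mid z_i\ne0)\},\qquad
D_I(\theta)=D([U_I(\theta)/\Gamma]).
\]
The set $U_I(\theta)$ is open and may be empty. The module $S(\chi)$, $\chi\in\Lambda$, defines a line bundle $\cO(\chi)$, and
\[
\Hom^*(\cO(\chi'),\cO(\chi))=H^*(U_I(\theta),\cO)_{\chi-\chi'}.
\]
These line bundles generate $D_I(\theta)$. Indeed, every coherent sheaf comes from a finitely generated graded $S$-module, and such a module has a finite graded free resolution. (Homogenize with one more variable, apply Hilbert's syzygy theorem, and set that variable equal to $1$.)

A \emph{wall} is a hyperplane of $\Lambda_\R$ spanned by some of the $a_i$. A point on no wall is \emph{generic}, and the connected components of the set of generic points are the \emph{chambers}. The boundary of each cone above lies in the union of the walls, so $U_I(\theta)$ is constant on each chamber.

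Put $K_I=-\sum_{i\in I}a_i$. A generic point $\kappa$ is \emph{minimal} if no wall has $\kappa$ and $K_I$ strictly on opposite sides. If $\theta$ is generic, then $\theta+tK_I$ is minimal for $t\gg0$.

For $J\subset I$, the same definitions apply to the family $(a_j)_{j\in J}$ in the subgroup $\Lambda_J\subset\Lambda$ which it generates. We write $\Gamma_J=\Hom(\Lambda_J,\C^*)$.

\begin{Lem}\label{wall}
Let $\theta_0$ lie on exactly one wall, defined by a homomorphism $\lambda:\Lambda\to\Z$ with $\lambda(K_I)\le0$. Let $\theta_\pm$ be points of the two adjacent chambers, with $\pm\lambda(\theta_\pm)>0$, and let $J=\{i \mid \lambda(a_i)=0\}$. Then $\theta_0$ is generic for $J$, and
\[
D_I(\theta_+)\cong\langle D_J(\theta_0),\dots,D_J(\theta_0),D_I(\theta_-)\rangle
\]
with finitely many copies of $D_J(\theta_0)$. There are none if $\lambda(K_I)=0$.
\end{Lem}

\begin{proof}
A wall for $J$ through $\theta_0$ would span, together with any $a_i$ with $i\notin J$, a second wall for $I$ through $\theta_0$. So $\theta_0$ is generic for $J$. Put
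\[
I_\pm=\{i \mid \pm\lambda(a_i)>0\},\qquad p=\sum_{i\in I_+}\lambda(a_i),\qquad q=-\sum_{i\in I_-}\lambda(a_i),
\]
so that $p-q=-\lambda(K_I)\ge0$. Put $W=U_I(\theta_0)$ and $B=U_J(\theta_0)$, and let $E_\pm\subset W$ be the zero locus of the $x_i$ with $i\in I_\mp$. Then
\[
E_\pm=B\times\C^{I_\pm},\qquad U_I(\theta_\pm)=W\setminus E_\mp .
\]
The first equality holds because a nonnegative combination of the $a_i$, $i\in J\cup I_\pm$, on which $\lambda$ vanishes involves only $J$. For the second, a cone $\Cone(a_i \mid z_i\ne0)$ containing $\theta_\pm$ contains the closure of its chamber, hence $\theta_0$, and has a generator indexed by $I_\pm$. Conversely, a cone containing $\theta_0$ and such a generator $a_i$ contains $\theta_0+\epsilon a_i$, which is in the chamber of $\theta_\pm$ for small $\epsilon>0$.

Let $\cW[k,l)\subset D([W/\Gamma])$ be generated by the $\cO(\chi)$ with $k\le\lambda(\chi)<l$.

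\medskip
\emph{Step 1. For every integer $k$, restriction gives equivalences
\[
\cW[k,k+p)\cong D_I(\theta_+),\qquad \cW[k,k+q)\cong D_I(\theta_-).
\]}
By symmetry it suffices to treat the first, without using $p\ge q$. If $I_+$ is empty, both sides are zero. Otherwise we compute local cohomology in the open neighborhood $B\times\C^{I_+}\times\C^{I_-}$ of $E_-$ in $W$. Up to a cohomological shift,
\[
H^*_{E_-}(W,\cO)=H^*(B,\cO)\otimes\C[x_i \mid i\in I_-]\otimes\bigotimes_{i\in I_+}x_i^{-1}\C[x_i^{-1}].
\]
Every degree occurring here has $\lambda\le-p$. For two generators $\cO(\chi)$, $\cO(\chi')$ of $\cW[k,k+p)$ we have $\lambda(\chi-\chi')>-p$. Hence restriction to $W\setminus E_-$ is fully faithful.

The Koszul complex of $(x_i)_{i\in I_+}$ is exact on $W\setminus E_-$. After any twist, its two end terms are line bundles whose values of $\lambda$ differ by $p$, and all other summands have values strictly between these. So the image of $\cW[k,k+p)$ contains every $\cO(\chi)$, by induction on the distance from $\lambda(\chi)$ to the interval $[k,k+p-1]$. This proves the claim.

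\medskip
\emph{Step 2. For $0\le k<p-q$, we have
\[
\cW[k,p)\cong\langle D_J(\theta_0),\dots,D_J(\theta_0),\cW[k+1,p)\rangle .
\]}
For $\lambda(\chi)=k$, put $F_\chi=\cO_{E_+}(\chi)$. The Koszul complex of $(x_i)_{i\in I_-}$ resolves $F_\chi$ by $\cO(\chi)$ and line bundles with $k<\lambda\le k+q<p$. Thus
\begin{equation}\label{cone}
\text{the cone of }\cO(\chi)\to F_\chi\text{ lies in }\cW[k+1,p).
\end{equation}
In particular, the $F_\chi$ and $\cW[k+1,p)$ generate $\cW[k,p)$. If $\lambda(\chi')\ge k$, then
\begin{equation}\label{hom}
\begin{split}
\Hom^*(\cO(\chi'),F_\chi)&=\bigl(H^*(B,\cO)\otimes\C[x_i \mid i\in I_+]\bigr)_{\chi-\chi'}\\
&=H^*(B,\cO)_{\chi-\chi'},
\end{split}
\end{equation}
since $\lambda$ is positive on the degree of every nonconstant monomial in the $x_i$, $i\in I_+$. This group vanishes unless $\chi-\chi'\in\Lambda_J$. Therefore $\Hom^*(\cW[k+1,p),F_\chi)=0$, and (\ref{cone}) gives
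\begin{equation}\label{FF}
\Hom^*(F_{\chi'},F_\chi)\cong\Hom^*(\cO(\chi'),F_\chi)\qquad\text{for }\lambda(\chi')=k.
\end{equation}

The set $\lambda^{-1}(k)$ is a finite union of cosets of $\Lambda_J$, because $\Lambda_J$ spans the wall. By (\ref{hom}) and (\ref{FF}), the $F_\chi$ belonging to different cosets are mutually orthogonal. Fix a coset $\chi+\Lambda_J$. Let $\pi:[E_+/\Gamma]\to[B/\Gamma_J]$ be the projection and $\iota:[E_+/\Gamma]\to[W/\Gamma]$ the inclusion. The functor
\[
A\mapsto\iota_*\pi^*A\otimes\cO(\chi)
\]
sends $\cO(\mu)$ to $F_{\chi+\mu}$ for $\mu\in\Lambda_J$. The map it induces on $\Hom^*$ between these line bundles, followed by (\ref{FF}), is the identification (\ref{hom}). So it is an equivalence from $D_J(\theta_0)$ onto the subcategory generated by the sheaves of this coset. This proves the claim.

\medskip
Step 2 for $k=0,\dots,p-q-1$ decomposes $\cW[0,p)$ into copies of $D_J(\theta_0)$ followed by $\cW[p-q,p)$. By Step 1, this is the required decomposition.
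\end{proof}

\begin{Thm}\label{decomposition}
Choose a minimal point $\kappa_J$ for every subset $J\subset I$. For any generic $\theta\in\Lambda_\R$, there are proper subsets $J_1,\dots,J_m$ of $I$ such that
\[
D_I(\theta)\cong\langle D_{J_1}(\kappa_{J_1}),\dots,D_{J_m}(\kappa_{J_m}),D_I(\kappa_I)\rangle .
\]
If $K_I=0$, then $m=0$.
\end{Thm}

\begin{proof}
After moving $\theta$ and $\kappa_I$ within their chambers, the segment from $\theta$ to $\kappa_I$ meets the walls one at a time. Write each wall that it meets as $\lambda=0$, with $\lambda(\theta)>0>\lambda(\kappa_I)$. Since $\kappa_I$ is minimal, $\lambda(K_I)\le0$. Lemma~\ref{wall}, applied at each crossing, decomposes $D_I(\theta)$ into categories $D_J(\theta_0)$ with $J\ne I$ and $\theta_0$ generic for $J$, followed by $D_I(\kappa_I)$. If $K_I=0$, only the last one appears. We conclude by induction on $\#I$.
\end{proof}

\section{Derived McKay correspondence}

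This section contains the proofs of Theorem~\ref{abelian} and Proposition~\ref{example}.

Let $N$, $M$ and $\sigma$ be as in \S 2. To a finite family $(v_i)_{i\in I}$ of nonzero vectors of $\sigma\cap N$ which spans $N_\R$ we attach the group $\Lambda=\Z^I/M$ and the classes $a_i$ of the basis vectors. The real linear relations among the $a_i$ are then exactly
\begin{equation}\label{relation}
\sum_{i\in I} u(v_i)a_i=0,\qquad u\in M_\R.
\end{equation}

\begin{Lem}\label{fan}
Let $\Sigma$ be a projective simplicial fan with support $\sigma$, whose marked vectors form a subfamily $(v_i)_{i\in I'}$. Then the stack of $\Sigma$ is isomorphic to $[U_I(\theta)/\Gamma]$ for some generic $\theta$. If $\Sigma$ is the fan of a minimal model, marked by its primitive vectors, then $\theta$ can be taken to be minimal.
\end{Lem}

\begin{proof}
For $w\in\R^I$, let $\phi$ be the function which is linear on each cone of $\Sigma$ and has $\phi(v_i)=w_i$ for $i\in I'$. Call $w$ \emph{adapted} if $\phi$ is strictly convex and $w_i>\phi(v_i)$ for $i\notin I'$. The adapted vectors form a nonempty open set, so we can choose one for which $\theta=\sum w_ia_i$ is generic.

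By (\ref{relation}), the expressions $\theta=\sum c_ia_i$ are given by $c_i=w_i-u(v_i)$ with $u\in M_\R$. All the $c_i$ are nonnegative if and only if $u\le\phi$ on $\sigma$. In that case $c_i=0$ if and only if $i\in I'$ and $u(v_i)=\phi(v_i)$. By strict convexity, the set $\{u=\phi\}$ lies in a cone of $\Sigma$, and every maximal cone is such a set. Hence
\[
U_I(\theta)=U_\Sigma\times(\C^*)^{I\setminus I'}.
\]
The exact sequence $0\to\Z^{I\setminus I'}\to\Lambda\to\Z^{I'}/M\to0$ shows that $\Gamma$ acts transitively on the second factor, with stabilizer $\Gamma'$. Thus $[U_I(\theta)/\Gamma]\cong[U_\Sigma/\Gamma']$.

For a minimal model, replace each $w_i$ by $w_i-t$ with $t\ge0$. This replaces $\phi$ by $\phi-th$, so $w$ remains adapted by (\ref{h}). It replaces $\theta$ by $\theta+tK_I$, which is minimal for $t\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
Let $M\subset\Z^n$ be the lattice of $G$-invariant Laurent monomials, $N\supset\Z^n$ its dual, and $\sigma$ the cone generated by the standard basis $e_1,\dots,e_n$. Then $X$ is the toric variety of $\sigma$. The stack of the fan of faces of $\sigma$, marked by the $e_i$, is $[\C^n/G]$.

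The toric closed subvarieties $Z_\tau\subset X$ correspond to the faces $\tau$ of $\sigma$, with $Z_0=X$. The variety $Z_\tau$ is defined by the image $\sigma_\tau$ of $\sigma$ for the lattice $N/(N\cap\R\tau)$, whose dual is $M\cap\tau^\perp$. Every lattice point of $\sigma_\tau$ lifts to $\sigma\cap N$: take any lift to $N$ and add large multiples of the $e_i\in\tau$. The models $Y_{Z_\tau}$ are toric by Lemma~\ref{toric}.

\emph{Let $(v_i)_{i\in I}$ consist of $e_1,\dots,e_n$ and, for every face $\tau$, one lift to $\sigma\cap N$ of each primitive ray generator of the fan of $Y_{Z_\tau}$.} By Lemma~\ref{fan}, we have $D([\C^n/G])\cong D_I(\theta)$ for some generic $\theta$. We now choose the minimal points $\kappa_J$.

Suppose first that $J=\{i \mid v_i\notin\tau\}$ for a face $\tau$. Since $\tau$ is generated by the $v_i$ which it contains,
\[
\Lambda_J=\Z^J/(M\cap\Z^J)=\Z^J/(M\cap\tau^\perp).
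\]
So $(a_j)_{j\in J}$ is the family attached to the images of the $v_j$ in $\sigma_\tau$. These images are nonzero and include the primitive ray generators of $Y_{Z_\tau}$. Lemma~\ref{fan} gives a minimal $\kappa_J$ with
\[
D_J(\kappa_J)\cong D(\tilde Y_{Z_\tau}).
\]
Here $J=I$ if and only if $\tau=0$.

For any other $J$, we claim that $K_J\notin\Cone(a_j \mid j\in J)$. Otherwise there is a relation $\sum_{j\in J}c_ja_j=0$ with all $c_j\ge1$. By (\ref{relation}), some $u\in M_\R$ is positive on the $v_i$ with $i\in J$ and zero on the others. Then $\tau=\sigma\cap u^\perp$ is a face and $J=\{i \mid v_i\notin\tau\}$, a contradiction. Take $\kappa_J=\theta'+tK_J$ with $\theta'$ generic for $J$ and $t\gg0$. This point is minimal and lies outside the cone, so $D_J(\kappa_J)=0$.

With these choices, Theorem~\ref{decomposition} gives the required decomposition.

If $G\subset SL(n,\C)$, then $u=(1,\dots,1)$ belongs to $M$. Let $h$ be the function of $Y$. By (\ref{h}) and homogeneity, $h\ge u$ on $\sigma$. A primitive ray generator $v$ of $Y$ therefore satisfies $1=h(v)\ge u(v)\ge1$, the last inequality because $u(v)$ is a positive integer. Take for $(v_i)$ only the $e_i$ and these generators. Then $K_I=-\sum u(v_i)a_i=0$, and Lemma~\ref{fan} and Theorem~\ref{decomposition} give $D([\C^n/G])\cong D(\tilde Y)$.
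\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Put $Q=\C^2/\mu_3$, $X=Q\times Q$ and $R=\cO(X)$. The exceptional curve over $Q$ is a $(-3)$-curve, so $f:Y\to X$ is a minimal model. Suppose that a decomposition as in the statement exists. The category $D=D([\C^4/G])$ is $R$-linear, and its $\Hom$'s are finite $R$-modules.

For a closed point $x\in X$ and a full triangulated subcategory $\mathcal C\subset D$, consider the objects of $\mathcal C$ on which the maximal ideal of $x$ acts nilpotently. Let $c(\mathcal C,x)$ be the rank of their Grothendieck group. The projection functors of a semi-orthogonal decomposition are $R$-linear, so $c(\,\cdot\,,x)$ is additive.

Let $\mathcal C\cong D(\mathcal Z)$ be a component, where $\mathcal Z$ is $Y$ or $[\C^d/H]$. The finite homomorphism $R\to\operatorname{End}(\cO_{\mathcal Z})$ defines a morphism $g:\mathcal Z\to X$. Every line bundle on $\mathcal Z$ has a nonzero section, so $r\in R$ acts on it as multiplication by $g^*r$. Since line bundles generate $D(\mathcal Z)$, the natural endomorphism $r-g^*r$ is nilpotent on every object. Thus $c(\mathcal C,x)$ is the rank of the Grothendieck group of coherent sheaves on $g^{-1}(x)$. For $\mathcal Z=[\C^d/H]$, this is the sum of the orders of the stabilizers at the finitely many points over $x$.

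The singular locus of $X$ is the union of $X'=Q\times\{0\}$ and $X''=\{0\}\times Q$. At a smooth point, at a singular point other than the origin, and at the origin, we have $c(D,x)=1,3,9$ respectively. For the component $D(Y)$, we have $g=g_0\circ f$ with $g_0:X\to X$ finite. The value $1$ at smooth points forces $g_0$ to be birational, hence an automorphism. The fibers of $f$ are a point, $\mathbf P^1$ and $\mathbf P^1\times\mathbf P^1$, so this component contributes $1,2,4$. The others together contribute $0,1,5$.

By the values $0$ and $1$, one of these components has $\C^d/H$ finite and birational over $X'$, and another has the same property over $X''$. Since $Q$ is normal, $\C^d/H\cong Q$ in both cases. The local fundamental group of $Q$ at $0$ has order $3$ and is a quotient of the stabilizer there. So each of the two components contributes at least $3$ at the origin. This is impossible, as $3+3>5$.
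\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem{HHP} M.~Herbst, K.~Hori and D.~Page, \emph{Phases of $N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem{K0} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005), 211--231.

\bibitem{K1} Y.~Kawamata, \emph{Derived categories of toric varieties}, Michigan Math. J. 54 (2006), 517--535.

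\bibitem{K2} Y.~Kawamata, \emph{Derived categories of toric varieties II}, Michigan Math. J. 62 (2013), 353--363.

\bibitem{K3} Y.~Kawamata, \emph{Derived categories of toric varieties III}, arXiv:1412.8040.

\bibitem{K4} Y.~Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem{KS} A.~Kite and E.~Segal, \emph{Discriminants and semi-orthogonal decompositions}, arXiv:2102.08412.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem{Segal} E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. 304 (2011), 411--432.

\bibitem{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in The Legacy of Niels Henrik Abel, Springer, 2004, 749--770.

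\end{thebibliography}

\end{document}
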